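\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\bb}{\mathfrak b}
\newcommand{\e}{\varepsilon}
\newcommand{\data}{\textnormal{\texttt{data}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Parabolic equations with non-doubling Orlicz growth]{Schauder theory for quasilinear parabolic equations with non-doubling Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider scalar equations
\[
\partial_tu-\dv\A(x,t,Du)=f,\qquad f\in L^d,\quad d>N+2,
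\]
whose growth is described by a Young function $B$, with coefficients that are $\alpha$-H\"older in space and measurable in time. The known Schauder theory requires $sB''(s)/B'(s)$ to stay between two positive constants. We prove that bounded weak solutions have a continuous spatial gradient if this ratio is merely at least $\nu s^{-\sigma}$ for large $s$, where $\sigma=\min\{\alpha,1-(N+2)/d\}$. The gradient is H\"older continuous if $B$ is also power-like near the origin.

The admissible functions range from linear growth to arbitrarily fast growth. For $f=0$ the rate $s^{-\alpha}$ is optimal, and it is included. Without a lower bound the result fails, even when $B(s)$ is comparable to $s^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be open, $N\ge2$, and $\Omega_T=\Omega\times(0,T)$. This paper concerns the interior regularity of weak solutions to
\begin{equation}\label{eq}
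\partial_tu-\dv\A(x,t,Du)=f\qquad\text{in }\Omega_T .
\end{equation}
The model is $\A=a(|Du|)Du$, where $a(s)=b(s)/s$ and $b$ is the derivative of a Young function $B$. We assume that
\begin{equation}\label{b}
b\in C([0,\infty))\cap C^1((0,\infty)),\qquad b(0)=0,\qquad b(1)=1,\qquad b'>0\ \text{ in }(0,\infty).
\end{equation}
For $\xi\ne0$ let $\mathbb H(\xi)$ be the Hessian of $B(|\xi|)$. Its eigenvalues are $b'(|\xi|)$ and $a(|\xi|)$.

When $B$ is not doubling, a coefficient inside $B$ cannot be moved outside. To allow for such coefficients we write
\begin{equation}\label{M}
\begin{gathered}
\A(x,t,\xi)=M(x,t)\,A\big(x,t,M(x,t)\xi\big),\\
\Lambda^{-1}\mathrm{Id}\le M\le\Lambda\,\mathrm{Id},\qquad |M(x,t)-M(y,t)|\le\Lambda|x-y|^\alpha .
\end{gathered}
\end{equation}
Here $M$ is a measurable symmetric matrix, $\Lambda\ge1$ and $\alpha\in(0,1)$. The basic case is $M=\mathrm{Id}$, that is, $\A=A$. The field $A$ is a Carath\'eodory map, of class $C^1$ for $\xi\neq0$, and for some $\nu,L>0$ it satisfies
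\begin{equation}\label{A}
\begin{gathered}
\nabla_\xi A(x,t,\xi)\zeta\cdot\zeta\ge\nu\,\mathbb H(\xi)\zeta\cdot\zeta,\qquad |\nabla_\xi A(x,t,\xi)|\le L|\mathbb H(\xi)|,\\
|A(x,t,\xi)-A(x,t,0)|\le L\,b(|\xi|),\qquad |A(x,t,0)|\le L,
\end{gathered}
\end{equation}
\begin{equation}\label{Ah}
|A(x,t,\xi)-A(y,t,\xi)|\le L\big(1+b(|\xi|)\big)|x-y|^\alpha .
\end{equation}
These conditions hold for a.e.\ $t$ and all values of the other variables. Finally, we assume that
\begin{equation}\label{f}
f\in L^d(\Omega_T),\quad N+2<d<\infty,\qquad\text{and we set}\quad \sigma:=\min\Big\{\alpha,\,1-\frac{N+2}{d}\Big\}.
\end{equation}
Weak solutions and the symbol $\data$ are defined in Section \ref{sec:prel}.

Antonini \cite[Theorem 1.1]{An} recently proved that $Du$ is locally H\"older continuous when $M=\mathrm{Id}$ and
\begin{equation}\label{old}
0<i_b\le \frac{s\,b'(s)}{b(s)}\le s_b<\infty\qquad\text{for all }s>0,
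\end{equation}
provided that $u$ is locally bounded or $i_b+1>2N/(N+2)$. We replace \eqref{old} by the one-sided condition
\begin{equation}\label{new}
\frac{s\,b'(s)}{b(s)}\ge \nu\,s^{-\sigma}\qquad\text{for all }s\ge1 .
\end{equation}

\begin{theorem}\label{main}
Let $u$ be a local weak solution to \eqref{eq} under \eqref{b}--\eqref{f} and \eqref{new}. Suppose that either
\begin{equation}\label{crit}
\liminf_{s\to\infty}\,B(s)\,s^{-\frac{2N}{N+2}}>0
\end{equation}
or $u\in L^\infty_{\rm loc}(\Omega_T)$. Then $Du$ is continuous in $\Omega_T$, and $u$ is locally $\frac12$-H\"older continuous in time. Moreover:
\begin{itemize}
\item[(i)] Condition \eqref{crit} implies $u\in L^\infty_{\rm loc}(\Omega_T)$.
\item[(ii)] If $Q_{2\varrho}\Subset\Omega_T$, then $\|Du\|_{L^\infty(Q_\varrho)}$ is bounded by a constant depending only on $\data$, $b$, $\varrho$ and $\osc_{Q_{2\varrho}}u$.
\item[(iii)] Assume in addition that
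\begin{equation}\label{zero}
0<\inf_{0<s\le1}\frac{s\,b'(s)}{b(s)}\le\sup_{0<s\le1}\frac{s\,b'(s)}{b(s)}<\infty .
\end{equation}
Then for every cylinder $Q\Subset\Omega_T$ there is $\beta\in(0,1)$ such that $Du\in C^{\beta,\beta/2}(Q)$.
\end{itemize}
\end{theorem}

The assumptions of \cite{An} imply those of Theorem \ref{main}, including \eqref{zero}, on every bounded subdomain, once $\A(x_0,t,0)$ has been subtracted from $\A$.

One might hope that \eqref{b} alone suffices, so that Schauder theory would hold for every Young function. The next result shows that this is false. It also shows that the exponent in \eqref{new} is optimal whenever $\sigma=\alpha$, and in particular for $f=0$.

\begin{theorem}\label{sharp}
Let $\alpha\in(0,1)$. Each of the following situations occurs for a bounded, time independent weak solution to \eqref{eq} under \eqref{b}--\eqref{f}, with $M=\mathrm{Id}$.
\begin{itemize}
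\item[(i)] For any prescribed $\gamma>\alpha$: $f=0$, \eqref{zero} holds, \eqref{new} holds with $\gamma$ in place of $\sigma$, and $Du$ is not locally bounded.
\item[(ii)] $f=0$, \eqref{zero} holds, $cs\le b(s)\le Cs$ for all $s$, and $Du$ is not locally bounded.
\item[(iii)] $f$ is constant, \eqref{new} holds, and $Du$ is not locally H\"older continuous.
\end{itemize}
\end{theorem}

The exponent in \eqref{crit} cannot be lowered either: the parabolic $p$-Laplace equation has unbounded weak solutions for $1<p<2N/(N+2)$, see \cite[Section 1.2]{BDGL}.

We do not claim that the restriction $\sigma\le1-(N+2)/d$ is optimal. Unlike the estimates of \cite{An}, the bound in Theorem \ref{main}(ii) is not given by a closed formula, and our exponent $\beta$ depends on that bound.

\subsection{Examples}
Theorem \ref{main} applies to
\[
\partial_tu-\dv\Big(c(x,t)\,a\big(|M(x,t)Du|\big)M(x,t)^2Du\Big)=f+\dv F,
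\]
where $c$ and $F$ are bounded, $\inf c>0$, and both are $\alpha$-H\"older in space, uniformly in time. Up to normalization, the following growth laws are admissible. None of them satisfies \eqref{old}.
\begin{itemize}
\item Fast growth: $B(s)=e^{s^2}-1$, any tower of exponentials, and any $B$ as in \eqref{b} for which $B'$ is eventually convex.
\item Nearly linear growth: $B(s)=s\log(1+s)$, $B(s)=s\log(1+\log(1+s))$, and so on.
\item Linear growth: $b(s)=s(1+s^\gamma)^{-1/\gamma}$ with $0<\gamma\le\sigma$.
\item Any degeneracy at the origin, such as $b(s)=e^{-1/s}$ or $b(s)=1/\log(1/s)$ for small $s$. Here the conclusion is the continuity of $Du$.
\end{itemize}
If $N=2$, then \eqref{crit} holds for every $B$, so no boundedness assumption is needed.

\subsection{Related literature}
Gradient regularity for the parabolic $p$-Laplacian goes back to DiBenedetto and Friedman \cite{DF}. For coefficients that are H\"older in space and measurable in time, see Kuusi and Mingione \cite{KM} and B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS}. Autonomous problems with Orlicz growth were studied by Lieberman \cite{Li2}, by Baroni and Lindfors \cite{BL}, and by Diening, Scharle and Schwarzacher \cite{DSS}, under conditions of the type \eqref{old}. The closest result to ours is \cite{An}. We are not aware of published parabolic Schauder estimates for non-doubling $B$.

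In the elliptic theory, Marcellini \cite{Ma} treated general growth, including exponential growth. De Filippis and Mingione allowed Sobolev coefficients at exponential growth \cite{DM1}. They also treated H\"older coefficients at $(p,q)$-growth \cite{DM2} and at nearly linear growth \cite{DM3}; the latter theory was extended by De Filippis, De Filippis and H\"ast\"o \cite{DDH}. At linear growth, Fu{\ss}angel, Priyasad and Stephan \cite[Section 4]{FPS} showed that regularity of $\mu$-elliptic problems fails for $\mu>1+\alpha$. Theorem \ref{sharp}(i) is a variant of their example.

Gradient continuity under very general degeneracies was studied by Colombo and Figalli \cite{CF} for elliptic equations, and in \cite{BDGP} for a parabolic model system. For the $p$-Laplace equation with $p=2N/(N+2)$, local boundedness is known; see \cite[Section 1]{BDGL} and the reference given there.

\subsection{Main novelties and strategy of the proof}
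Without \eqref{old} there is no intrinsic geometry, since $a(\lambda)$ and $a(2\lambda)$ need not be comparable. We therefore prove the gradient bound without freezing coefficients, differentiating the equation, or regularizing it.

As in the method of Ishii and Lions \cite{IL} (see also \cite{AC}), we compare $u(x,t)-u(y,t)$ with a concave function of $|x-y|$. We do this in integral form, by subtracting the equations at $x$ and $y$ in the manner of Kruzhkov \cite{Kr}. In the resulting energy inequality, $b$ appears only through the weights $1+b(|MDu|)$ at $x$ and at $y$.

The main observation is that the weight at $x$ is constant when we integrate in $y$, and conversely. So the growth of $b$ plays no role, and what remains is a Hardy-type inequality for arbitrary Sobolev functions (Lemma \ref{hardy}). It shows that, if $u(x)-u(\cdot)$ exceeds a concave barrier, then $Du$ cannot stay close to the fixed vector $Du(x)$.

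One application of this argument gives H\"older continuity of $u$ in space. Iterating it, with H\"older exponents tending to $1$, shows that a Lipschitz bound at one small scale persists at all smaller scales, with almost the same constant (Proposition \ref{prop:lip}).

This control of the constant lets us run an alternative of DiBenedetto--Friedman type with no assumption at the origin, which gives the continuity of $Du$. The theorem of \cite{An} is used only for Theorem \ref{main}(iii), after truncating $\A$.

\subsection{Outline of the paper}
Section \ref{sec:prel} contains the preliminaries. Solutions are shown to be bounded in Section \ref{sec:bdd}, and their gradients in Section \ref{sec:lip}. The proofs of Theorems \ref{main} and \ref{sharp} are completed in Sections \ref{sec:cont} and \ref{sec:sharp}.

\section{Preliminary results}\label{sec:prel}

\subsection{Notation}
We write $Q_R=Q_R(x_0,t_0)=B_R(x_0)\times(t_0-R^2,t_0)$, and $\fint$ for averages. Suprema are essential suprema. For $\xi\ne0$ we set $\hat\xi=\xi/|\xi|$, and $\hat0$ is a fixed unit vector. Unless stated otherwise, $c$ and $C$ are positive constants depending only on
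\[
\data:=\big(N,\nu,L,\Lambda,\alpha,d,\|f\|_{L^d(\Omega_T)}\big).
\]

\begin{definition}
A local weak solution to \eqref{eq} is a function $u\in C((0,T);L^2_{\rm loc}(\Omega))$ whose spatial gradient is locally integrable, which satisfies
\[
\E:=1+b(|MDu|)\,|MDu|\in L^1_{\rm loc}(\Omega_T),
\]
and which solves \eqref{eq} in the sense of distributions.
\end{definition}

Under \eqref{old} this is the notion used in \cite{An}. We set $V:=\A(x,t,Du)$ and $\bb:=1+b(|MDu|)$. Since $b(s)s'\le b(s)s+b(s')s'$ and $b(1)=1$, for any two points $z,z'$ we have
\begin{equation}\label{young}
|V|\le C\bb,\qquad \bb(z)\big(1+|Du(z')|\big)\le C\big(\E(z)+\E(z')\big).
\end{equation}

\subsection{The stress field}
For $\xi,\eta\in\R^N$ define
\[
G(\xi,\eta):=|\eta|\,|\hat\xi-\hat\eta|^2+\frac{|\xi-\eta|^2}{(1+\min\{|\xi|,|\eta|\})^{\sigma}\,\max\{|\xi|,|\eta|\}}
\]
if $\max\{|\xi|,|\eta|\}\ge2\Lambda$, and $G(\xi,\eta):=0$ otherwise. Note that $G(\xi,\eta)\le C(|\xi|+|\eta|)$.

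\begin{lemma}\label{twopoint}
Let $\rho=|x-y|\le1$, $\bb_x=1+b(|M(x,t)\xi|)$ and $\bb_y=1+b(|M(y,t)\eta|)$. Then
\[
\big(\A(x,t,\xi)-\A(y,t,\eta)\big)\cdot(\xi-\eta)\ge \bb_x\big[cG(\xi,\eta)-C\rho^\alpha|\eta|\big]+\bb_y\big[cG(\eta,\xi)-C\rho^\alpha|\xi|\big].
\]
\end{lemma}

\begin{proof}
We omit $t$, and put $\xi'=M(x)\xi$ and $\eta'=M(y)\eta$. The left-hand side equals
\[
\big(A(x,\xi')-A(y,\eta')\big)\cdot(\xi'-\eta')+A(x,\xi')\cdot(M(y)-M(x))\eta-A(y,\eta')\cdot(M(y)-M(x))\xi .
\]
By \eqref{A}, the field $A(x,\cdot)-\nu\nabla B(|\cdot|)$ is monotone. We apply \eqref{Ah} at the shorter of $\xi'$ and $\eta'$, and find that the expression above is at least
\[
\nu\mathcal M-C\rho^\alpha(\bb_x|\eta|+\bb_y|\xi|),\qquad \mathcal M:=\big(b(|\xi'|)\hat\xi'-b(|\eta'|)\hat\eta'\big)\cdot(\xi'-\eta').
\]
Let $S\ge s$ be the lengths of $\xi'$ and $\eta'$, and let $\vartheta=|\hat\xi'-\hat\eta'|$. Then
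\[
\mathcal M=(b(S)-b(s))(S-s)+\tfrac12\big(b(S)s+b(s)S\big)\vartheta^2\ge0 .
\]
So we may assume $\max\{|\xi|,|\eta|\}\ge2\Lambda$, which gives $S\ge2$.

Let $s_1=\max\{s,1\}$. Integrating \eqref{new} over $[s_1,\min\{S,2s_1\}]$ gives
\[
\log\frac{b(S)}{b(s_1)}\ge c(1+s)^{-\sigma}\frac{S-s}S,\qquad\text{hence}\qquad b(S)-b(s)\ge c\,b(S)(1+s)^{-\sigma}\frac{S-s}S .
\]
Moreover, $\mathcal M\ge c\,b(S)S\vartheta^2$. This follows from the second term of $\mathcal M$ if $s\ge S/2$ or $b(s)\ge b(S)/2$, and from the first term otherwise. Since $|\xi'-\eta'|^2=(S-s)^2+Ss\vartheta^2$ and $4b(S)\ge\bb_x+\bb_y$, we obtain
\[
\mathcal M\ge c(\bb_x+\bb_y)G_0,\qquad G_0:=S\vartheta^2+(1+s)^{-\sigma}|\xi'-\eta'|^2/S .
\]
By \eqref{M} we have $|\xi-\eta|\le C|\xi'-\eta'|+C\rho^\alpha|\eta|$. If $\xi,\eta\ne0$, we also have $|\hat\xi-\hat\eta|\le C\vartheta+C\rho^\alpha$. If one of the two vectors vanishes, the first term of $G$ is at most four times the second. In all cases $G(\xi,\eta)\le CG_0+C\rho^\alpha|\eta|$. The same holds with $\xi$ and $\eta$ exchanged, and the lemma follows.
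\end{proof}

\subsection{Technical lemmata}
The first lemma justifies our test functions, without reflexivity of the energy space.

\begin{lemma}\label{chain}
Let $Q=\mathcal B\times(t_1,t_2)$, and let $v\in L^1(t_1,t_2;W^{1,1}(\mathcal B))$ solve $\partial_tv=\dv\mathbf V+g_0$, with $\mathbf V,g_0\in L^1(Q)$. Suppose that
\[
|\mathbf V(z)|\,|Dv(z')|\le g(z)+g(z')\quad\text{for a.e. }z,z'\in Q,\qquad\text{with }g\in L^1(Q).
\]
Let $\Phi$ be bounded, Lipschitz and piecewise $C^1$, with primitive $\widehat\Phi$. Let $\zeta$ be smooth and vanish near the parabolic boundary of $Q$. Then, for a.e.\ $t'$,
\[
\int_{\mathcal B\times\{t'\}}\widehat\Phi(v)\zeta+\iint_{Q\cap\{t<t'\}}\mathbf V\cdot D\big(\Phi(v)\zeta\big)=\iint_{Q\cap\{t<t'\}}\big(\widehat\Phi(v)\partial_t\zeta+g_0\Phi(v)\zeta\big).
\]
If $\Phi(v)$ and $\widehat\Phi(v)$ vanish near the parabolic boundary, one may take $\zeta=1$.
\end{lemma}

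\begin{proof}
The identity holds for the space-time mollifications $v_\e$, $\mathbf V_\e$, $(g_0)_\e$. Mollifying the assumption in $z$ and in $z'$ gives $|\mathbf V_\e||Dv_\e|\le2g_\e$, and $g_\e\to g$ in $L^1_{\rm loc}$. Along a subsequence, $\Phi'(v_\e)\mathbf V_\e\cdot Dv_\e\to\Phi'(v)\mathbf V\cdot Dv$ a.e., because $Dv=0$ a.e.\ on the finitely many level sets where $\Phi'$ jumps. Vitali's theorem gives convergence of this term. The other terms converge directly.
\end{proof}

We remove the source by a heat potential. Given $Q_R\Subset\Omega_T$ with $R\le1$, let $w$ be the convolution of $f\mathbf 1_{Q_R}$ with the heat kernel. H\"older's inequality and the standard kernel bounds show that $w$ is continuous and that, in $Q_R$,
\begin{equation}\label{w}
|w|\le C,\qquad |Dw|\le CR^\sigma,\qquad |Dw(x,t)-Dw(y,t)|\le C|x-y|^\sigma .
\end{equation}
The function $v=u-w$ solves $\partial_tv=\dv(V-Dw)$ in $Q_R$.

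We also recall the classical uniformly parabolic estimates. For (a)--(c) see \cite[Chapter VI]{Li1}, and for (d) see \cite{GS}.

\begin{lemma}\label{linear}
Let $\mathbb A$ be measurable, with $\mathbb A\zeta\cdot\zeta\ge c_*|\zeta|^2$ and $|\mathbb A|\le C_*$. Consider the equation $\partial_tz=\dv(\mathbb ADz)$. The constants below depend only on $N,c_*,C_*$, on $\vartheta$ where indicated, and on $d$ in {\rm(d)}.
\begin{itemize}
\item[(a)] Subsolutions in $Q_1$ satisfy $\sup_{Q_{3/4}}z\le C\|z_+\|_{L^2(Q_1)}$.
\item[(b)] Nonnegative supersolutions in $Q_{3/4}(0,0)$ satisfy
\[
\iint_{B_{1/2}\times(-1/4,-8\vartheta^2)}z\le C_\vartheta\inf_{Q_{2\vartheta}}z\qquad\text{for }0<\vartheta\le1/8 .
\]
\item[(c)] Solutions in $Q_1$ satisfy $\osc_{Q_\vartheta}z\le C\vartheta^{\beta_0}\|z\|_{L^2(Q_1)}$ for $\vartheta\le1/2$, with $\beta_0>0$.
\item[(d)] Let $\partial_tz=\dv(Y+F)+f$ in $Q_1$, with $Y\cdot Dz\ge c_*|Dz|^2$ and $|Y|\le C_*|Dz|$. Then, for some $p>2$,
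\[
\|Dz\|_{L^p(Q_{1/2})}\le C\big(\|Dz\|_{L^2(Q_1)}+\|F\|_{L^\infty(Q_1)}+\|f\|_{L^d(Q_1)}\big).
\]
\end{itemize}
\end{lemma}

\section{Boundedness of solutions}\label{sec:bdd}

Let $Q_R=Q_R(x_0,t_0)\Subset\Omega_T$, $v=u-w$ and $\mathbf V=V-\A(x_0,t,0)-Dw$. Then $\partial_tv=\dv\mathbf V$. By \eqref{M}--\eqref{Ah} and \eqref{w},
\[
\mathbf V\cdot Dv\ge\nu(\E-1)-CR^\sigma(|Du|+|\mathbf V|).
\]
In view of \eqref{young}, there is $R_0=R_0(\data)$ such that, for $R\le R_0$,
\begin{equation}\label{coer}
\mathbf V\cdot Dv\ge\tfrac\nu2\E-\nu,\qquad |\mathbf V(z)|\,|Dv(z')|\le C\big(\E(z)+\E(z')\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $R\le R_0$ and $p=2N/(N+2)$. By \eqref{crit}, $|Dv|^p\le C\E$. In this proof $C$ may depend also on $b$ and $R$. For $k>0$ and $j\ge0$ set
\[
R_j=\tfrac12R(1+2^{-j}),\qquad k_j=k+1-2^{-j},\qquad v_j=(v-k_j)_+,
\]
\[
Y_j=\sup_{t_0-R_j^2<t<t_0}\int_{B_{R_j}}v_j^2\,dx+\iint_{Q_{R_j}\cap\{v>k_j\}}\E\,dxdt .
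\]
The set $\{v(\cdot,t):t_0-R^2\le t\le t_0\}$ is compact in $L^2(B_R)$, so $Y_0\to0$ as $k\to\infty$. For large $k$, every $v_j(\cdot,t)$ vanishes on at least half of $B_{R_j}$.

Let $A_j(t)=B_{R_j}\cap\{v(\cdot,t)>k_{j+1}\}$, so that $|A_j(t)|\le4^{j+1}Y_j$. By \cite[Lemma 7.16]{GT},
\[
v_{j+1}(x,t)\le C\int_{A_j(t)}|Dv(y,t)|\,|x-y|^{1-N}dy\qquad\text{in }B_{R_j}.
\]
Combining this with \eqref{coer} and with $\int_A|x-y|^{1-N}dy\le C|A|^{1/N}$, we get
\[
\int_{B_{R_j}}|\mathbf V|\,v_{j+1}\,dx\le C|A_j(t)|^{1/N}\int_{A_j(t)}\E\,dx .
\]
The Sobolev conjugate of $p$ is $2$. Hence the Sobolev--Poincar\'e inequality gives
\[
\int_{B_{R_j}}v_j^2\,dx\le Y_j^{1-p/2}\Big(\int_{B_{R_j}}v_j^2\,dx\Big)^{p/2}\le CY_j^{1-p/2}\int_{B_{R_j}\cap\{v>k_j\}}\E\,dx .
\]
Apply Lemma \ref{chain} with $\Phi(s)=\min\{(s-k_{j+1})_+,n\}$ and a standard cutoff between $Q_{R_{j+1}}$ and $Q_{R_j}$, and let $n\to\infty$. By \eqref{coer} and the last two estimates,
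\[
Y_{j+1}\le C4^j\iint_{Q_{R_j}}\big(|\mathbf V|v_{j+1}+v_{j+1}^2+\mathbf 1_{\{v>k_{j+1}\}}\big)\le C16^j\big(Y_j^{1+1/N}+Y_j^{2-p/2}\big).
\]
Both exponents exceed $1$. Hence $Y_j\to0$ if $k$ is large, by \cite[Lemma 7.1]{Gi}, and so $v\le k+1$ in $Q_{R/2}$. The same argument applies to $-v$, and $w$ is bounded.
\end{proof}

\begin{lemma}\label{energy}
If $R\le R_0$ and $u$ is bounded in $Q_R$, then $\iint_{Q_{R/2}}\E\le C(\data,b,R,\osc_{Q_R}u)$.
\end{lemma}

\begin{proof}
Take a smooth $\psi\geq\inf v-1$ that equals $\inf v-1$ in $Q_{R/2}$ and $\sup v$ near the parabolic boundary of $Q_R$. Its derivatives can be bounded in terms of $R$ and $\osc v$. Lemma \ref{chain}, applied to $v-\psi$ with $\Phi(s)=\min\{s_+,1+\osc v\}$, gives
\[
\iint_{\{v>\psi\}}\mathbf V\cdot(Dv-D\psi)\le\iint_{Q_R}|\partial_t\psi|\,(v-\psi)_+ .
\]
Since $b(s)\le\e sb(s)+b(1/\e)$ for all $\e>0$, we have $|\mathbf V||D\psi|\le\frac\nu4\E+C(\data,b,R,\osc v)$. Now use \eqref{coer}.
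\end{proof}

\section{Spatial gradient boundedness}\label{sec:lip}

\subsection{A Hardy-type inequality}\label{ss:hardy}
The equation plays no role in this subsection. Fix $\theta\in(0,1)$, $q\ge1/\theta$, $n>1$ and $m,r>0$, with $\theta m\ge4\Lambda r$. Set
\[
\tau=1-\theta,\qquad\Gamma=\frac{q\theta}{\tau},\qquad \phi(\rho)=m\Big(\frac\rho r\Big)^\theta,\qquad \Phi(s)=\big(\min\{s_+,n\}^q-1\big)_+ .
\]
We take $\Phi'=0$ outside $(1,n)$. Write points of $B_r=B_r(0)$ as $h=\rho e$ with $|e|=1$, so that $d\rho\,de=|h|^{1-N}dh$. For a function $U\le m$ on $B_r$ put
\[
Z=\frac U{\phi(\rho)},\qquad \ell=Z\phi'(\rho)=\frac{\theta U}\rho,\qquad d\mu=\frac{\Phi'(Z)}{\phi(\rho)}\,d\rho\,de .
\]
Then $DZ=(DU-\ell e)/\phi$, and
\begin{equation}\label{ell}
4\Lambda\le\frac{\theta m}r\le\phi'(\rho)\le\ell\le\frac{\theta m}\rho\qquad\text{on }\{Z>1\}.
\end{equation}
Thus $\ell$ is the slope of the multiple of $\phi$ whose graph passes through $(\rho,U)$.

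\begin{lemma}\label{hardy}
There are $c_1\in(0,1/4]$ and $C$, depending only on $N$ and $\sigma$, with the following property. Let $U\in W^{1,1}(B_r)$ with $U\le m$, and let $\eta:B_r\to\R^N$ be measurable. Suppose that
\begin{equation}\label{hyp}
\int\Big(|\eta|+\frac{U_+}\rho\Big)\rho^{-\theta}d\rho\,de<\infty,\qquad |DU-\eta|\le c_1\Gamma^{-1}\ell^{1-\sigma}\quad\text{on }\{Z>1\}.
\end{equation}
Then, for every constant vector $\xi\in\R^N$,
\[
\int\ell^{-\sigma}(\ell+|\eta|)\,d\mu+\int\Phi(Z)\,\ell^{-\sigma}\frac{d\rho\,de}\rho\le C\Gamma^{15}\Big(1+\int G(\xi,\eta)\,d\mu\Big).
\]
\end{lemma}

\begin{proof}
Set
\[
I_0=\int\ell^{1-\sigma}d\mu,\quad I_1=\int\ell^{-\sigma}|\eta|\,d\mu,\quad J=\int\Phi(Z)\ell^{-\sigma}\frac{d\rho\,de}\rho,\quad\G=\int G(\xi,\eta)\,d\mu .
\]
By \eqref{hyp}, the integrals $\int Z_+\rho^{-1}d\rho\,de$ and $\int(\ell+|\eta|)\,d\mu$ are finite. So all the integrals below converge absolutely.

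We have $Z\Phi'(Z)\le q(\Phi(Z)+1)\mathbf 1_{\{Z>1\}}$ and $\int_0^r(\phi')^{-\sigma}\rho^{-1}d\rho\le1/(\sigma\tau)$. Therefore
\begin{equation}\label{h0}
I_0\le q\theta J+C\Gamma .
\end{equation}

\noindent\textit{Step 1: a divergence-free field.} Let
\[
Y(e)=\hat\xi+\Big(\frac{N-1}{\sigma\tau}-1\Big)(\hat\xi\cdot e)e,\qquad X(h)=\rho^{\sigma\tau+1-N}\,Y(e).
\]
Then $Y\cdot\hat\xi\ge1$ and $|Y|\le C\Gamma$. For any exponent $j$,
\[
\dv(\rho^j\hat\xi)=j\rho^{j-1}\hat\xi\cdot e,\qquad\dv\big(\rho^j(\hat\xi\cdot e)e\big)=(j+N-1)\rho^{j-1}\hat\xi\cdot e .
\]
Hence $\dv X=0$ away from the origin.

The function $\widetilde\Phi(Z)=\int_1^Zs^{-\sigma}\Phi'(s)\,ds$ is bounded. It is $O(r-\rho)$ near $\partial B_r$, because $U\le m$. It follows that $\int_{B_r}X\cdot D\widetilde\Phi(Z)\,dh=0$; a cutoff at distance $\e$ from the origin produces an error $O(\e^{\sigma\tau})$. Since $\ell^{-\sigma}$ is a constant multiple of $Z^{-\sigma}\rho^{\sigma\tau}$, this identity reads
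\[
\int\ell^{-\sigma}\,Y\cdot(DU-\ell e)\,d\mu=0 .
\]
By \eqref{hyp} we get $\int\ell^{-\sigma}Y\cdot\eta\,d\mu\le C\Gamma I_0$. Next,
\[
Y\cdot\hat\eta\ge1-|Y||\hat\xi-\hat\eta|\ge\tfrac12-\tfrac12|Y|^2|\hat\xi-\hat\eta|^2 ,
\]
while $\ell^{-\sigma}|\eta||\hat\xi-\hat\eta|^2\le G(\xi,\eta)+4\ell^{1-\sigma}$ on $\{Z>1\}$, by \eqref{ell}. We conclude that
\begin{equation}\label{h1}
I_1\le C\Gamma^2(I_0+\G).
\end{equation}

\noindent\textit{Step 2: integration along rays.} Let $\e\in(0,1/4]$ and define
\[
k=k(e)=\max\{1,\ \xi\cdot e+\e|\xi|\},\qquad g(l)=l^{-\sigma}-k^{-\sigma}.
\]
Note that $|g|\le1$ on $[1,\infty)$. On a ray consider
\[
\Psi(\rho)=\int_1^{Z(\rho e)}\Phi'(s)\,g\big(s\phi'(\rho)\big)\,ds .
\]
For a.e.\ $e$, this function is locally absolutely continuous and tends to $0$ as $\rho\to r$. It also vanishes along a sequence $\rho\to0$, since $\int_0^rZ_+\,d\rho/\rho<\infty$. Using $\phi''=-\tau\phi'/\rho$, we compute
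\[
\Psi'(\rho)=\frac{\Phi'(Z)}\phi\,g(\ell)(DU\cdot e-\ell)+\frac{\sigma\tau}\rho\int_1^Z\Phi'(s)(s\phi')^{-\sigma}ds .
\]
The last integral is at least $\Phi(Z)\ell^{-\sigma}$. Integrating in $\rho$ and $e$, and using \eqref{hyp}, we find
\begin{equation}\label{h2}
\sigma\tau J\le\int P\,d\mu+c_1\Gamma^{-1}I_0,\qquad P:=g(\ell)(\ell-\eta\cdot e).
\end{equation}

\noindent\textit{Step 3: a pointwise bound.} We claim that, on $\{Z>1\}$,
\begin{equation}\label{h3}
P\le3\e\,\ell^{-\sigma}(\ell+|\eta|)+C\e^{-4}G(\xi,\eta).
\end{equation}
Put $\vartheta=|\hat\xi-\hat\eta|$ and $\iota=\hat\xi\cdot e$. We may assume that $P$ exceeds the first term on the right. This leaves two cases.

\emph{Case 1: $\ell<k$ and $\ell-\eta\cdot e>3\e(\ell+|\eta|)$.} Then $k=|\xi|(\iota+\e)$, $|\xi|>\ell/2\ge2\Lambda$, and $P\le\ell^{-\sigma}(\ell+|\eta|)$. If $\vartheta\ge\e^2$ and $|\eta|>\ell/4$, then $G\ge\e^4|\eta|\ge\e^4P/5$. Otherwise we have
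\begin{equation}\label{h4}
|\eta|\le(1-\e)|\xi|\qquad\text{and}\qquad|\eta|\le\ell/\e .
\end{equation}
Indeed, this is clear if $|\eta|\le\ell/4$. If $\vartheta<\e^2$, it follows from
\[
0\le|\eta|(\iota+\e)\le\eta\cdot e+2\e|\eta|\le(1-3\e)\ell-\e|\eta|,\qquad\ell<|\xi|(\iota+\e).
\]
By \eqref{h4}, $G\ge\e^2|\xi|(1+\ell/\e)^{-\sigma}\ge c\e^3\ell^{-\sigma}|\xi|\ge c\e^3P$.

\emph{Case 2: $\eta\cdot e>\ell>k$.} Then $|\eta|\ge2\Lambda$ and $P\le k^{-\sigma}|\eta|$. If $\vartheta\ge\e^2$, then $G\ge\e^4P$. If $\vartheta<\e^2$, then
\[
|\eta|(\iota+\e^2)\ge\eta\cdot e>k\ge|\xi|(\iota+\e).
\]
So $\iota+\e^2>0$ and $\iota+\e\ge\e/2$. This gives $|\xi|\le2k/\e$ and $|\xi|\le(1-\e/2)|\eta|$. Hence $G\ge\frac14\e^2|\eta|(1+2k/\e)^{-\sigma}\ge c\e^3P$, and \eqref{h3} is proved.

\smallskip
\noindent\textit{Step 4: conclusion.} Take $\e=c_1\Gamma^{-3}$. By \eqref{h1}, \eqref{h2} and \eqref{h3},
\[
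q\theta J\le Cc_1I_0+Cc_1^{-4}\Gamma^{13}\G,
\]
with $C$ independent of $c_1$. Fix $c_1$ so that $Cc_1\le1/2$. Then \eqref{h0} gives $I_0+J\le C\Gamma^{13}(1+\G)$, and \eqref{h1} bounds $I_1$.
\end{proof}

\subsection{Doubling the variables}
For a cylinder $Q$ let
\[
\omega(r;Q):=\sup\big\{|u(x,t)-u(y,t)|:\ (x,t),(y,t)\in Q,\ |x-y|\le r\big\}.
\]

\begin{proposition}\label{prop:key}
There are $c_0\in(0,1)$ and $C\ge1$, depending only on $\data$, with the following property. Let $\theta\in(0,1)$, $q\ge4N/\theta$ and $m,r>0$, and set
\[
\Gamma=\frac{q\theta}{1-\theta},\qquad R=\Big(\frac{r^{1-\sigma}}\theta\Big)^{1/2},\qquad\delta=(\theta m)^\sigma+R^\sigma .
\]
Suppose that $4R\le1$, $Q_{4R}\Subset\Omega_T$, $E\ge1+\iint_{Q_{4R}}\bb$, and
\[
\omega(r;Q_{4R})\le m,\qquad\theta m\ge4\Lambda r,\qquad\delta\,\Gamma^{15}\le c_0 .
\]
Then, for all $\rho,s>0$ with $\rho+2s\le r$,
\begin{equation}\label{key}
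\omega(\rho;Q_{R/2})\le(1+CR^\sigma)\Big(\frac{CqE}{s^{2N}}\Big)^{1/q}\,m\left[\Big(\frac{\rho+2s}r\Big)^\theta+\frac C\theta\Big(\frac sr\Big)^\theta\right].
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: localization.} Note that $r\le R/4$, $r\le m$ and $\theta m\le1$. Let $w$ be the heat potential on $Q_{4R}$, and let $v=u-w$. By \eqref{w},
\[
|v(x,t)-v(y,t)|\le\bar m:=(1+CR^\sigma)m\qquad\text{for }|x-y|\le r .
\]
Choose a smooth $\psi$ on $Q_{4R}$ with $0\le\psi\le\bar m$, $\psi=0$ in $Q_R$, $\psi=\bar m$ outside $Q_{2R}$, and $|D\psi|+|\partial_t\psi|\le Cm/R^2$. For $|x-y|<r$ set
\[
U(x,y,t)=v(x,t)-v(y,t)-\psi(x,t)-\psi(y,t).
\]
Then $U\le\bar m$, and $U\le0$ unless both $(x,t)$ and $(y,t)$ lie in $Q_{2R}$.

In Steps 1 and 2 we write $\rho=|x-y|$, and use the notation of Section \ref{ss:hardy} with $\bar m$ in place of $m$. On $\{Z>1\}$, by \eqref{ell},
\[
\rho^\sigma\le C\delta\ell^{-\sigma},\qquad\frac m{R^2}=(\theta m)^\sigma\Big(\frac{\theta m}r\Big)^{1-\sigma}\le\delta\ell^{1-\sigma},\qquad\frac m{R^2}\le r^{\sigma-1}\le\rho^{\sigma-1}.
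\]
Consequently, on this set and at both points,
\begin{equation}\label{errors}
|Dw|+|D\psi|\le C\delta\ell^{1-\sigma},\qquad|\partial_t\psi|\le C\delta\,\ell^{-\sigma}\rho^{-1}.
\end{equation}

\noindent\textit{Step 2: the energy inequality.} Fix $h\in B_r(0)$ and let $y=x-h$. In $Q_{3R}$, the function $U^h(x,t)=U(x,x-h,t)$ solves
\[
\partial_tU^h=\dv\mathbf V^h-\partial_t\psi(x,t)-\partial_t\psi(y,t),
\]
where $\mathbf V^h=V(x,t)-V(y,t)-Dw(x,t)+Dw(y,t)$. By \eqref{young}, Lemma \ref{chain} applies to the function $\Phi(\,\cdot/\phi(|h|))$ with $\zeta=1$. With $\widehat\Phi(s)=\int_1^s\Phi$, it yields
\[
\int_{\{t=t'\}}\phi\,\widehat\Phi(Z)\,dx+\iint_{\{t<t'\}}\frac{\Phi'(Z)}\phi\,\mathbf V^h\cdot DU^h\le C\delta\iint_{\{t<t'\}}\Phi(Z)\ell^{-\sigma}\rho^{-1}.
\]
Write $\xi=Du(x,t)$ and $\eta=Du(y,t)$. Lemma \ref{twopoint}, \eqref{w} and \eqref{errors}, together with $\bb\ge1$ and $\sigma\le\alpha$, show that on $\{Z>1\}$
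\[
\begin{split}
\mathbf V^h\cdot DU^h\ge{}&\bb(x,t)\big[cG(\xi,\eta)-C\delta\ell^{-\sigma}(\ell+|\eta|)\big]\\
&+\bb(y,t)\big[cG(\eta,\xi)-C\delta\ell^{-\sigma}(\ell+|\xi|)\big].
\end{split}
\]
We insert this inequality and integrate with respect to $|h|^{1-N}dh$.

In the terms containing $\bb(x,t)$ we fix $(x,t)$, and apply Lemma \ref{hardy} to $h\mapsto U(x,x-h,t)$. The constant vector is $Du(x,t)$, and the field is $Du(x-h,t)$. In the terms containing $\bb(y,t)$ we fix $(y,t)$, and apply the lemma to $h\mapsto U(y+h,y,t)$. Now the constant vector is $Du(y,t)$, and the field is $Du(y+h,t)$. The term coming from $\partial_t\psi$ is included in the first group, since $\bb\ge1$.

Let us check \eqref{hyp}. The first condition holds at a.e.\ base point, by Fubini's theorem and the estimate of $L^1$ differences of $v$ by $|h|\,\|Dv\|_{L^1}$. The second follows from \eqref{errors} if $c_0$ is small.

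Denote by $\G_1$ and $\G_2$ the two resulting integrals $\int G\,d\mu$, as functions of the base point. We obtain
\[
\iint\phi\,\widehat\Phi\big(Z(x,y,t')\big)\frac{dx\,dy}{|x-y|^{N-1}}+c\iint_{\{t<t'\}}\bb\,(\G_1+\G_2)\le C\delta\Gamma^{15}\iint_{Q_{4R}\cap\{t<t'\}}\bb\,(1+\G_1+\G_2).
\]
The integral of $\bb(\G_1+\G_2)$ is finite, by \eqref{young} and because $\Phi'$ is bounded and $\theta<1$. So it can be absorbed if $c_0$ is small. Moreover, $\phi(\rho)\rho^{1-N}\ge\bar m\,r^{1-N}\ge1$. Hence $\iint\widehat\Phi(Z)\,dx\,dy\le E$ at a.e.\ time.

Now let $n\to\infty$. The limit of $\widehat\Phi$ is $\int_1^s(l^q-1)\,dl$ for $s\ge1$, and it satisfies $s_+^q\le Cq(1+\widehat\Phi(s))$. Since $\psi=0$ in $Q_R$, we conclude by symmetry in $x$ and $y$ that, for a.e.\ $t\in(t_0-R^2,t_0)$,
\begin{equation}\label{Lq}
\iint_{\{x,y\in B_R,\ |x-y|<r\}}\Big(\frac{|v(x,t)-v(y,t)|}{\phi(|x-y|)}\Big)^qdx\,dy\le CqE .
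\end{equation}

\noindent\textit{Step 3: the pointwise estimate.} This is the chaining argument of \cite{GRR}. Fix such a $t$, and let $\Theta(s)=(CqEs^{-2N})^{1/q}$. Let $D_1,D_2\subset B_R$ be balls of radii at least $s/2$, with $\operatorname{diam}(D_1\cup D_2)\le\rho'\le r$. By \eqref{Lq} and H\"older's inequality, the averages of $v$ over $D_1$ and $D_2$ differ by at most $\Theta(s)\phi(\rho')$.

Apply this to the balls $B_{2^{-j}s}(x)$, where $x\in B_{R/2}$ is a Lebesgue point. Since $\theta-2N/q\ge\theta/2$, we get
\[
\Big|v(x,t)-\fint_{B_s(x)}v\Big|\le\Theta(s)\phi(2s)\sum_{j\ge0}2^{-j\theta/2}\le\frac C\theta\,\Theta(s)\phi(s).
\]
If $x,y\in B_{R/2}$ and $|x-y|\le\rho$, the averages over $B_s(x)$ and $B_s(y)$ differ by at most $\Theta(s)\phi(\rho+2s)$. Finally, $|w(x,t)-w(y,t)|\le CR^\sigma\rho\le CR^\sigma\phi(\rho)$. These three estimates give \eqref{key}.
\end{proof}

\subsection{Iteration}

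\begin{proposition}\label{prop:lip}
Let $\gamma\in(0,1)$, $Q_{2\varrho}\Subset\Omega_T$ and $E\ge1+\iint_{Q_{2\varrho}}\bb$. There are $\kappa,C>0$ depending on $\sigma,\gamma$, and $r_1>0$ depending on $\data,\gamma,\varrho,E$, such that the following holds. If
\[
r\le r_1,\qquad8\Lambda r\le m\le r^\gamma,\qquad\omega(r;Q_{2\varrho})\le m,
\]
then
\[
\|Du\|_{L^\infty(Q_\varrho)}\le(1+Cr^{\kappa/2})\,\frac mr .
\]
\end{proposition}

\begin{proof}
Let $\kappa=\frac\sigma{60}\min\{\gamma,\frac{1-\sigma}2\}$. We apply Proposition \ref{prop:key} with
\[
\theta=1-r^\kappa,\qquad q=r^{-\kappa},\qquad\rho=r/2,\qquad s=r^2 .
\]
For small $r$ we have $\theta\ge1/2$, $\Gamma\le r^{-2\kappa}$ and $\delta\le3r^{60\kappa}$, so its assumptions are satisfied. Moreover,
\[
\Big(\frac{CqE}{s^{2N}}\Big)^{1/q}=1+O\big(r^\kappa\log(1/r)\big),\qquad\Big(\frac12+2r\Big)^\theta+\frac C\theta r^\theta=\frac12+O(r^\kappa).
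\]
We use \eqref{key} on the cylinders of radius $4R$ contained in $Q_{\varrho'}$, for $\varrho\le\varrho'\le2\varrho$. If $r_1$ is small, this gives
\[
\omega(r;Q_{\varrho'})\le m\quad\Longrightarrow\quad\omega(r/2;Q_{\varrho'-4R})\le\tfrac12m(1+r^{\kappa/2}),
\]
where $R\le2r^{(1-\sigma)/2}$.

Define $r^{(j)}=2^{-j}r$, $m_0=m$ and $m_{j+1}=\frac12m_j\big(1+(r^{(j)})^{\kappa/2}\big)$. If $r_1$ is small, then $m_j/2\le m_{j+1}\le2^{-\gamma}m_j$. So the condition $8\Lambda r^{(j)}\le m_j\le(r^{(j)})^\gamma$ persists for all $j$. The losses in the radius add up to at most $\varrho$. Hence, for all $j$,
\[
\omega(r^{(j)};Q_\varrho)\le m_j\le(1+Cr^{\kappa/2})\frac mr\,r^{(j)} .
\]
Letting $j\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{energy} and a covering argument, it suffices to work in small cylinders on which $\iint\bb$ is under control.

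Let $m=1+\osc_{Q_{2\varrho}}u$. We apply Proposition \ref{prop:key} with $\theta\le1/2$ and $q=4N/\theta$, so that $\Gamma\le8N$. First choose $\theta$ so that $(\theta m)^\sigma\le\frac12c_0(8N)^{-15}$. Then choose $r$ so small that the other assumptions hold. Taking $s=\rho$ in \eqref{key}, we find
\[
\omega(\rho;Q_{R/2})\le C\rho^{\theta/2}\qquad\text{for }\rho\le r/3 .
\]
For small $\rho$, the right-hand side is at most $\rho^{\theta/4}$. Proposition \ref{prop:lip} then applies in $Q_{R/2}$, with $\gamma=\theta/4$ and with $(\rho,\rho^\gamma)$ in place of $(r,m)$. It bounds $Du$ in $Q_{R/4}$. All choices depend only on the quantities listed in the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:cont}

By the previous sections we may work in a cylinder $Q\Subset\Omega_T$ on which $|Du|\le K$, with $K\ge1$. Fix $\lambda_*\in(0,1)$. In this section, constants may depend also on $b$, $K$ and $\lambda_*$.

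By \eqref{M}--\eqref{Ah}, the field $\A$ is monotone in $\xi$. For bounded $\xi$ it is uniformly continuous in $(x,\xi)$, uniformly in $t$. On each annulus $s\le|\xi|\le S$, with $s>0$, it satisfies
\begin{equation}\label{annulus}
\nabla_\xi\A\,\zeta\cdot\zeta\ge c|\zeta|^2,\qquad|\nabla_\xi\A|\le C,\qquad|\A(x,t,\xi)-\A(y,t,\xi)|\le C|x-y|^\alpha,
\end{equation}
with constants depending on $s$ and $S$.

A segment with an endpoint outside $B_s(0)$ has at least a third of its length outside $B_{s/2}(0)$. So any continuous monotone field $\mathcal B$ that is uniformly elliptic outside $B_{s/2}(0)$ satisfies
\begin{equation}\label{segment}
(\mathcal B(\xi)-\mathcal B(\eta))\cdot(\xi-\eta)\ge c_s|\xi-\eta|^2\qquad\text{if }\max\{|\xi|,|\eta|\}\ge s .
\end{equation}

We shall use a standard truncation. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $g$ be smooth and convex, with $g=0$ on $[0,1]$ and $g(l)=l-3/2$ for $l\ge2$. Given $\xi_0$ and $s>0$, put $\zeta=\xi-\xi_0$ and
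\[
\A^{\xi_0,s}(x,t,\xi)=\A(x,t,\xi_0)+\chi\Big(\frac{|\zeta|}s\Big)\big(\A(x,t,\xi)-\A(x,t,\xi_0)\big)+C_1\,s\,g\Big(\frac{|\zeta|}s\Big)\hat\zeta .
\]
This field equals $\A$ for $|\zeta|\le s$. The gradient of the last term is nonnegative, bounded by $CC_1$, and at least $\frac14C_1\mathrm{Id}$ for $|\zeta|\ge2s$. We take $C_1$ so large that it dominates the term containing $\chi'$. Then $\A^{\xi_0,s}$ is monotone, and it is uniformly elliptic with bounded gradient for $|\zeta|\ge2s$.

\subsection{The nondegenerate case}

\begin{lemma}\label{flat}
There are $\e_0,\rho_0>0$ with the following property. If $Q_\rho\subset Q$, $\rho\le\rho_0$, $\lambda_*\le|\xi_0|\le K$ and $\fint_{Q_\rho}|Du-\xi_0|^2\le\e_0^2$, then $|Du-\xi_0|\le\lambda_*/8$ in $Q_{\rho/2}$.
\end{lemma}

\begin{proof}
Let $(x_1,t_1)\in Q_{\rho/2}$. We use cylinders $Q_r=Q_r(x_1,t_1)$ with $r\le\rho/2$. Let $|\xi-\xi_0|\le\lambda_*/8$, and set $\mathcal X=(\fint_{Q_r}|Du-\xi|^2)^{1/2}$.

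By \eqref{annulus} and \eqref{segment}, the field $Y=V-\A(x,t,\xi)$ satisfies
\[
Y\cdot(Du-\xi)\ge c|Du-\xi|^2,\qquad|Y|\le C|Du-\xi| .
\]
Apply Lemma \ref{linear}(d), after scaling, to $u-\xi\cdot x$ with $F=\A(x,t,\xi)-\A(x_1,t,\xi)$. We get
\[
\Big(\fint_{Q_{r/2}}|Du-\xi|^p\Big)^{1/p}\le C(\mathcal X+r^\sigma).
\]
The field $\mathcal B(t,\cdot)=\A^{\xi_0,\lambda_*/4}(x_1,t,\cdot)$ is uniformly elliptic and Lipschitz on $\R^N$. It agrees with $\A(x_1,t,\cdot)$ on $B_{\lambda_*/8}(\xi)$, and $Du$ is bounded. Hence
\[
|V-\mathcal B(t,Du)|\le C\big(r^\alpha+|Du-\xi|^{p/2}\big).
\]
Let $v$ solve $\partial_tv=\dv\mathcal B(t,Dv)$ in $Q_{r/2}$, with $v=u$ on the parabolic boundary; see \cite[Chapter II]{Lions}. Testing the difference of the equations with $u-v$ gives
\[
\fint_{Q_{r/2}}|Du-Dv|^2\le C(\mathcal X^p+r^{2\sigma}).
\]
By difference quotients, the components of $Dv-\xi$ solve a linear uniformly parabolic equation. Let $\xi'$ be the average of $Du$ over $Q_{\vartheta r}$, with $\vartheta\le1/4$. Lemma \ref{linear}(c) yields
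\[
\mathcal X':=\Big(\fint_{Q_{\vartheta r}}|Du-\xi'|^2\Big)^{1/2}\le C\vartheta^{\beta_0}\mathcal X+C_\vartheta(\mathcal X^{p/2}+r^\sigma).
\]
Fix $\vartheta$ so that $C\vartheta^{\beta_0}\le1/4$. If $\mathcal X$ is small, then $\mathcal X'\le\mathcal X/2+Cr^\sigma$. Also $|\xi'-\xi|\le C\mathcal X$.

Start from $r=\rho/2$ and $\xi=\xi_0$. If $\e_0$ and $\rho_0$ are small, we can iterate indefinitely, and all the averages stay within $C(\e_0+\rho_0^\sigma)\le\lambda_*/8$ of $\xi_0$. The claim follows at Lebesgue points.
\end{proof}

\subsection{The alternative}

\begin{lemma}\label{alt}
There are $\vartheta,\varsigma,\rho_1>0$ with the following property. Suppose that $Q_\rho\subset Q$, $\rho\le\rho_1$, and $|Du|\le\lambda$ in $Q_\rho$, where $\lambda_*\le\lambda\le K$. Then at least one of the following holds:
\begin{itemize}
\item[(I)] $\fint_{Q_{\rho/2}}|Du-\lambda e|^2\le\e_0^2$ for some unit vector $e$;
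\item[(II)] $|Du|\le\lambda-\varsigma$ in $Q_{\vartheta\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
We replace $u$ by $\rho^{-1}u(x_0+\rho x,t_0+\rho^2t)$, rescale $\A$ and $f$ accordingly, and work in $Q_1$. The structural constants are not worsened. We write $o(1)$ for quantities tending to $0$ as $\rho\to0$, uniformly in the center and in $\lambda$. In particular, $\|f\|_{L^d(Q_1)}=o(1)$.

\smallskip
\noindent\textit{Step 1: comparison.} Let $\mathcal B(t,\xi)$ be the mollification in $\xi$, at scale $\rho$, of $\A^{0,K}(0,t,\xi)$, plus $\rho\xi$. This field is smooth in $\xi$, Lipschitz and strongly monotone. For each fixed $s>0$, its ellipticity constants on $\{|\xi|\ge s/2\}$ are independent of small $\rho$. Moreover, $|V-\mathcal B(t,Du)|=o(1)$.

Let $v$ solve $\partial_tv=\dv\mathcal B(t,Dv)$ in $Q_1$, with $v=u$ on the parabolic boundary. Testing with $u-v$ and using \eqref{segment}, we get, for every $s>0$,
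\[
\sup_t\int_{B_1}|u-v|^2+c_s\iint_{\{|Du-Dv|\ge2s\}}|Du-Dv|^2\le o(1)\,\|Du-Dv\|_{L^2(Q_1)} .
\]
Hence
\begin{equation}\label{close}
\sup_t\|u-v\|_{L^2(B_1)}+\|Du-Dv\|_{L^2(Q_1)}=o(1).
\end{equation}

\noindent\textit{Step 2: decay for $v$.} For $|e|=1$, the derivative $D_ev$ solves the linearized equation. So $z_e=\max\{D_ev,\lambda_*/2\}$ is a subsolution. We have $Dz_e=0$ where $|Dv|\le\lambda_*/2$, and on that set we may replace the coefficient matrix by the identity, as in \cite[Section 4.1]{An}. Thus $z_e$ is a subsolution to a uniformly parabolic equation, with constants independent of $\rho$.

By Lemma \ref{linear}(a) and \eqref{close}, $z_e\le\lambda'$ in $Q_{3/4}$ for all $e$, where $\lambda\le\lambda'=\lambda+o(1)$. Therefore $|Dv|\le\lambda'$ there, and $\lambda'-z_e\ge\frac14(\lambda'-D_ev)$.

Suppose that (I) fails. Since $|Du-\lambda e|^2\le2\lambda(\lambda-D_eu)$, we obtain
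\[
\fint_{Q_{1/2}}(\lambda'-z_e)\ge\frac{\e_0^2}{16K}\qquad\text{for every }e,
\]
if $\rho$ is small. As $0\le\lambda'-z_e\le2K$, there is $\vartheta\le1/8$ such that half of this integral comes from times $t<-8\vartheta^2$. Lemma \ref{linear}(b) now gives $\lambda'-z_e\ge4\varsigma$ in $Q_{2\vartheta}$, for some $\varsigma\in(0,\lambda_*/4]$ independent of $e$ and $\rho$. Hence $|Dv|\le\lambda-3\varsigma$ in $Q_{2\vartheta}$ for small $\rho$.

\smallskip
\noindent\textit{Step 3: transfer to $u$.} In $Q_{2\vartheta}$, both $u$ and $v$ are $K$-Lipschitz in space. So \eqref{close} implies $\sup_{Q_{2\vartheta}}|u-v|=o(1)$. For any fixed $r>0$ and small $\rho$, it follows that
\[
\omega(r;Q_{2\vartheta})\le(\lambda-2\varsigma)r .
\]
Let $l=\lambda_*/(16\Lambda)$. The function $u/l$ solves an equation satisfying \eqref{b}--\eqref{f} and \eqref{new}, with $b(ls)/b(l)$ in place of $b(s)$. The matrix $M$ is unchanged, and the other constants depend on $b$ and $\lambda_*$. Here we use that $b'/b$ has a positive minimum on $[l,1]$.

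We apply Proposition \ref{prop:lip} to $u/l$, with $\gamma=1/2$, $\varrho=\vartheta$ and $m=(\lambda-2\varsigma)r/l\ge8\Lambda r$. The integral of $\bb$ is bounded in terms of $K$. For small $r$ we obtain
\[
|Du|\le(1+Cr^{\kappa/2})(\lambda-2\varsigma)\le\lambda-\varsigma\qquad\text{in }Q_\vartheta .
\]
Choosing first $r$ and then $\rho_1$ proves (II).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
\textit{Continuity of $Du$.} Start from a cylinder $Q_\rho\subset Q$ with $\rho\le\min\{\rho_0,\rho_1\}$ and $\lambda=K$, and apply Lemma \ref{alt} repeatedly. After at most $K/\varsigma$ steps, either the bound on $|Du|$ falls below $\lambda_*$, or (I) occurs and Lemma \ref{flat} applies. In both cases $Du$ oscillates by at most $2\lambda_*$ on the concentric cylinder of radius $\frac14\vartheta^{1+K/\varsigma}\rho$. This radius does not depend on the center, and $\lambda_*$ is arbitrary. So $Du$ has a continuous representative.

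\smallskip
\noindent\textit{Regularity in time.} Test \eqref{eq} with a spatial mollifier of radius $r=|t-t'|^{1/2}$. Since $V$ is bounded, the mollified function changes between the times $t$ and $t'$ by at most
\[
C\big(r^{-1}|t-t'|+r^{-N/d}|t-t'|^{1-1/d}\big)\le Cr .
\]
It differs from $u$ by at most $Kr$. Hence $u$ is locally $\frac12$-H\"older in time.

\smallskip
\noindent\textit{Proof of {\rm(iii)}.} We use the following part of \cite[Theorem 1.1]{An}. Let $\tilde b$ satisfy \eqref{b} and \eqref{old}, and let $\tilde a(s)=\tilde b(s)/s$. Let $\mathcal B$ be a Carath\'eodory field, $C^1$ for $\xi\ne0$, that satisfies \eqref{Ah} with $\tilde b$, and
\[
\nabla_\xi\mathcal B\,\zeta\cdot\zeta\ge c\,\tilde a(|\xi|)|\zeta|^2,\qquad|\nabla_\xi\mathcal B|\le C\tilde a(|\xi|).
\]
If \eqref{f} holds, then locally bounded weak solutions to $\partial_tu-\dv\mathcal B(x,t,Du)=f$ satisfy $Du\in C^{\beta,\beta/2}_{\rm loc}$, for some $\beta>0$ depending only on the structural constants.

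Take $\mathcal B=\A^{0,K}$. Let $\tilde b=b$ on $[0,1]$, and $\tilde b(s)=1+b'(1)(s-1)$ for $s\ge1$. By \eqref{zero}, $\tilde b$ satisfies \eqref{old}. Also by \eqref{zero}, both eigenvalues of $\mathbb H(M\xi)$ are comparable to $\tilde a(|\xi|)$ for $|\xi|\le3K$. This gives the bounds on $\nabla_\xi\mathcal B$. Since $|\xi|\tilde a(|\xi|)$ is bounded on this ball, \eqref{M} and \eqref{Ah} also give
\[
|\mathcal B(x,t,\xi)-\mathcal B(y,t,\xi)|\le C|x-y|^\alpha .
\]
Finally, $\mathcal B(x,t,Du)=V$ in $Q$, so the quoted theorem applies in $Q$. As $Q\Subset\Omega_T$ is arbitrary, (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

\begin{proof}[Proof of {\rm(i)}]
Let $b(s)=s^\gamma$ for $s\le1$, and $b(s)=2-s^{-\gamma}$ for $s\ge1$. Then \eqref{b} and \eqref{zero} hold, and $sb'(s)/b(s)\ge\frac\gamma2s^{-\gamma}$ for $s\ge1$. In the unit ball take
\[
\A(x,\xi)=\frac{b(|\xi|)\hat\xi}{2-|x_1|^\alpha},\qquad u(x)=\int_0^{x_1}|y|^{-\alpha/\gamma}dy .
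\]
Since $\alpha<\gamma$, the function $u$ is bounded and $\E$ is integrable. We have $\A(x,Du)=e_1$, so $u$ is a solution. Its gradient is unbounded.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We work in $\R^2$; higher dimensions follow by adding dummy variables. The function $b$ will be a staircase, and the solution will climb one step in each of a sequence of shrinking squares.

Fix a smooth nondecreasing function $j$, with $j=0$ on $(-\infty,0]$ and $j=1$ on $[1,\infty)$. Fix also $\chi\in C_c^\infty((-1,1);[0,1])$, equal to $1$ near $0$. Since $1-\chi$ is smooth and nonnegative, $(\chi')^2\le C(1-\chi)$.

We construct smooth functions $u_k$, smooth nondecreasing functions $b_k$ on $[1,\infty)$, numbers $\lambda_k$, fields $F_k$, and nested squares $D_k$ centered at $0$ with side at most $2^{-k}$. They will satisfy
\[
1\le|Du_k|\le\lambda_k,\qquad Du_k=\lambda_ke_1\ \text{ in }D_k,\qquad b_k=k+1\ \text{ on }[\lambda_k-\tfrac12,\infty),
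\]
\[
\dv V_k=\dv F_k\quad\text{for }V_k:=b_k(|Du_k|)\widehat{Du_k},\qquad\|F_{k+1}-F_k\|_{C^\alpha(\R^2)}\le2^{-k}.
\]
We start with $u_0=2x_1$, $\lambda_0=2$, $b_0=1$ and $F_0=0$.

\smallskip
\noindent\textit{Step 1: raising the flux.} Take $g\in C_c^\infty(\R)$, supported in the projection of $D_k$, with $|g'|\le2$ and $g'=2$ near $0$. For small $\rho$ and $\e$ set
\[
\tilde u=u_k+\e\,g(x_1)\chi(x_2/\rho),\qquad b_{k+1}(s)=b_k(s)+j\Big(\frac{s-\lambda_k}\e\Big).
\]
If $\e$ is small in terms of $\rho$, then $(\chi')^2\le C(1-\chi)$ gives $\lambda_k-2\e\le|D\tilde u|\le\lambda_k+2\e$ in $D_k$. As $\e\to0$,
\[
b_{k+1}(|D\tilde u|)\widehat{D\tilde u}-V_k\longrightarrow j\big(g'(x_1)\chi(x_2/\rho)\big)e_1\qquad\text{in }C^1(\R^2),
\]
and both sides vanish outside $D_k$. The limit has the same divergence as
\[
H=e_2\int_{-\infty}^{x_2}\partial_{x_1}\big[j\big(g'(x_1)\chi(y/\rho)\big)\big]\,dy .
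\]
We have $|H|\le C_k\rho$ and $|DH|\le C_k$, so $\|H\|_{C^\alpha}\le C_k\rho^{1-\alpha}$. Choose first $\rho$ and then $\e\le2^{-k-2}$. The change in the divergence of the flux is then the divergence of a field with $C^\alpha$ norm at most $2^{-k-1}$.

\smallskip
\noindent\textit{Step 2: raising the slope.} On a square $D'=(-\rho',\rho')^2\subset D_k$ we have $D\tilde u=(\lambda_k+2\e)e_1$. Take $\tilde g\in C_c^\infty(\R)$ with $-\e\le\tilde g'\le1$ and $\tilde g'=1$ near $0$. Set
\[
u_{k+1}=\tilde u+l\,\tilde g(x_1/l)\,\chi(x_2/\rho'),\qquad\lambda_{k+1}=\lambda_k+2\e+1 .
\]
For small $l$ the perturbation is supported in $D'$. As before, $\lambda_k+\e\le|Du_{k+1}|\le\lambda_{k+1}$ in $D'$. On this range $b_{k+1}=k+2$, so the flux changes by $(k+2)(\widehat{Du_{k+1}}-e_1)$.

This change is a smooth function of $D_2u_{k+1}/D_1u_{k+1}$, vanishing at $0$. The quotient is $O(l)$, and its gradient is bounded as $l\to0$. So the $C^\alpha$ norm of the change is $O(l^{1-\alpha})$, which is at most $2^{-k-1}$ for small $l$. This defines $F_{k+1}$. For $D_{k+1}$ we take a small square on which $Du_{k+1}=\lambda_{k+1}e_1$.

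\smallskip
\noindent\textit{Step 3: the limit.} We have $k+2\le\lambda_k\le k+3$, and $u_{k+1}=u_k$ outside $D_k$. Hence $u_k$ converges uniformly and in $W^{1,2}_{\rm loc}$ to a function $u$. It is smooth away from the origin, and $|Du|\ge\lambda_k-\frac12$ in $D_k$.

The limit $b_*$ of the $b_k$ is smooth, nondecreasing and comparable to $s$ on $[1,\infty)$. Moreover, $F_k\to F_*$ in $C^\alpha$, and $V_k\to b_*(|Du|)\widehat{Du}$ in $L^1_{\rm loc}$. Thus
\[
\dv\big(b_*(|Du|)\widehat{Du}-F_*\big)=0 .
\]

It remains to make $b_*'$ positive. On each set $\{|Du|\le s\}$, the Hessian $D^2u$ is bounded. So there is a smooth $b_\sharp:[1,\infty)\to(0,\frac12)$, with $b_\sharp'<0$, which decays so fast that $b_\sharp(|Du|)\widehat{Du}$ is Lipschitz. Put
\[
b=b_*-b_\sharp,\qquad F=F_*-b_\sharp(|Du|)\widehat{Du}.
\]
Extend $b$ to $[0,1]$ so that it is $C^1$, has positive derivative, and is linear near $0$. Divide $b$ and $F$ by $b(1)$. Then $u$ solves \eqref{eq} with $\A(x,\xi)=b(|\xi|)\hat\xi-F(x)$ and $f=0$. All the stated conditions hold, and $Du$ is unbounded near the origin.
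\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $b(s)=e^{1-1/s}$ for $0<s\le1$, and $b(s)=s$ for $s\ge1$. Let $\A(\xi)=b(|\xi|)\hat\xi$. In the unit ball define $u=u(x_1)$ by
\[
u'(x_1)=\frac{\operatorname{sign}x_1}{1+\log(1/|x_1|)} .
\]
Then $\A(Du)=x_1e_1$, so $u$ solves \eqref{eq} with $f=-1$. Its gradient is not H\"older continuous at $x_1=0$.
\end{proof}

\end{document}
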